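\documentclass[11pt, oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{result}{Result}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{Kernel approximation beyond the native space -- a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
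\maketitle

\begin{abstract}
This article gives a short proof of the main theorem of Hangelbroek, Rieger and Wright
\cite{HRW}, which bounds the Besov norm of the error when a potential is approximated by
scattered translates of a Mat\'ern kernel or a surface spline. The error is the transpose
of the error of a local polynomial reproduction, and the latter can be estimated by
Taylor's formula, Sobolev's inequality on a ball and Fubini's theorem. One argument covers
both families of kernels, all exponents $1\le p,q\le\infty$, negative smoothness and the
extremal smoothness. It also corrects the degree of polynomial reproduction stated in
\cite{HRW} for norms of negative order. As an application, we recover the estimate of
\cite{HRW} for interpolation on embedded manifolds.
\end{abstract}

{\let\thefootnote\relax
\footnotetext{2020 \emph{Mathematics Subject Classification}. 65D12, 41A25, 46E35.}
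\footnotetext{\emph{Key words and phrases}. kernel approximation, local polynomial
reproduction, duality, Besov spaces.}}

\section{Introduction}
Let $\phi$ be a Mat\'ern kernel or surface spline of order $\theta>0$ on $\R^N$, and let
$\sigma$ be a $d$-dimensional measure on a compact set $\Omega$. We wish to approximate
the potential $f=\int_\Omega\nu(z)\phi(\cdot-z)\diff\sigma(z)$ by translates of $\phi$
centered at a finite set $\Xi\subset\Omega$ with fill distance $h$. The scheme $T_\Xi$ of
DeVore and Ron \cite{DR} replaces each $\phi(\cdot-z)$ by a combination of nearby
translates, using weights which reproduce polynomials. The main theorem of Hangelbroek,
Rieger and Wright \cite[Theorem 4.2]{HRW} gives its rate of convergence.

\begin{result}\label{R_main}
Suppose $s<\theta+N/p$, or $s=\theta+N/p$ and $q=\infty$. If the weights reproduce
polynomials of high enough degree, then
$$\|f-T_\Xi f\|_{B^s_{p,q}(\R^N)}\le Ch^{\theta+d+(N-d)/p-s}\|\nu\|_{L_p(\sigma)}.$$
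\end{result}

On a $d$-dimensional manifold $\M$, the native space of $\phi$ has Sobolev order
$(\theta+d)/2$, and the doubling estimates of \cite{Schaback,FW} control the interpolant
$I_\Xi f$ only in norms up to this order. Result \ref{R_main} is used in
\cite[Theorem 5.8]{HRW} to go further.

\begin{result}\label{R_interp}
If $0\le s<\theta/2$ and $\Xi$ has mesh ratio $\rho_\Xi$, then
$$\|f-I_\Xi f\|_{W_2^{(\theta+d)/2+s}(\M)}
\le C\rho_\Xi^s\,h^{(\theta+d)/2-s}\|\nu\|_{L_2(\sigma)}.$$
\end{result}

Estimates of both kinds for Euclidean domains and $p=2$ appeared earlier in \cite{HR}.
The only proof of Result \ref{R_main} known to us is the one in \cite{HRW}, which has two
parts. The first establishes how convolution with $\phi$ acts between Besov spaces; for
surface splines, this requires a study of compactly supported distributions with vanishing
moments \cite[Lemmas 3.1--3.3]{HRW}. The second approximates $\nu\diff\sigma$ by a discrete
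measure in negative norms, by way of near and far field kernel bounds, decompositions into
annuli and Riesz--Thorin interpolation \cite[Lemmas A.1--A.4]{HRW}.

Our approach is to move the scheme onto a test function. If $Ru$ denotes the error of the
polynomial reproduction applied to $u$, then
$$\int_{\R^N}(f-T_\Xi f)\,g\diff x=\int_\Omega\nu\,R(\phi*g)\diff\sigma .$$
On the right, $R$ acts on a smooth function, and it is enough to bound $Ru(z)$ by an
integral over one ball centered at $z$. Integration in $z$ then uses the dimension of
$\sigma$ exactly once. From the kernel we need only the $L_1$ norms of its dyadic pieces
and their derivatives. None of the tools listed above is required.

The ingredients are classical. Testing a discrete measure against smooth functions is the
usual way to analyze particle methods \cite{Raviart}. The closest instance we know is due
to Kirchhart \cite{Kirchhart}, who combines H\"older's inequality with local Sobolev
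embeddings for Lebesgue measure on a Lipschitz domain. Passing from estimates on small
balls to a global one is familiar from Duchon's work \cite{Duchon}. We share with
\cite{HRW} the use of Taylor's formula, the dyadic definition of the norm and the geometric
sum at the end. What is new is the transposed route to the bound on each dyadic block.

\paragraph{Outline}
Section \ref{S_background} fixes notation, and section \ref{S_RBF} gives the one estimate
we need for the kernel. Section \ref{S_potentials} estimates $R$ and completes the proof of
Result \ref{R_main}. Section \ref{S_manifolds} derives Result \ref{R_interp}. An appendix
shows that the degree condition printed in \cite[Theorem 4.2]{HRW} must be amended for
sufficiently negative $s$; see Remark \ref{R_degree}.

\section{Background}\label{S_background}
For a finite subset $\Xi$ of a compact set $\Omega\subset\R^N$, the fill distance,
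separation distance and mesh ratio are
$$h:=\max_{z\in\Omega}\min_{\xi\in\Xi}|z-\xi|,\qquad
q_\Xi:=\min_{\xi,\zeta\in\Xi,\ \xi\ne\zeta}|\xi-\zeta|,\qquad \rho_\Xi:=h/q_\Xi .$$
We write $\PP_n$ for the polynomials on $\R^N$ of degree at most $n$ (with
$\PP_{-1}=\{0\}$), $\Sch$ for the Schwartz space, $B(x,r)$ for an open ball, $\|\cdot\|_p$
for the norm of $L_p(\R^N)$, and $p'$ for the exponent conjugate to $p$. The Fourier
transform is $\widehat g(\omega)=\int g(x)e^{-ix\cdot\omega}\diff x$. Constants $C$ never
depend on $\Xi$, on the function being estimated, or on the scales $j$ and $t$ used below.

\subsubsection*{Besov spaces on $\R^N$}
Fix a real, even $\psi\in\Sch$ such that $\widehat\psi$ is supported in
$\{1/2\le|\omega|\le2\}$ and $\sum_{j\in\Z}\widehat\psi(2^{-j}\omega)=1$ for $\omega\neq0$.
Set $\widehat{\psi_j}:=\widehat\psi(2^{-j}\cdot)$ for $j\ge1$ and
$\widehat{\psi_0}:=1-\sum_{j\ge1}\widehat{\psi_j}$. For $s\in\R$ and $p,q\in[1,\infty]$,
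the Besov norm of a tempered distribution $u$ is
$$\|u\|_{B^s_{p,q}(\R^N)}:=\Bigl\|\bigl(2^{js}\|\psi_j*u\|_p\bigr)_{j\ge0}\Bigr\|_{\ell_q}.$$
Other choices of $\psi$ give equivalent norms. The norm of $W_2^s(\R^N)=B^s_{2,2}(\R^N)$ is
equivalent to $\|(1+|\cdot|)^s\widehat u\|_2$.

\section{The RBF and its dyadic pieces}\label{S_RBF}
Let $\theta>0$ and $\tau:=\theta+N$. The Mat\'ern kernel is
$|x|^{\theta/2}K_{\theta/2}(|x|)$. The surface spline is $|x|^\theta$ if $\theta\notin2\N$
and $|x|^\theta\log|x|$ if $\theta\in2\N$. Each is even, continuous and of at most
polynomial growth. We let $\phi$ be either kernel, multiplied by a nonzero constant so that
\begin{equation}\label{symbol}
\widehat\phi(\omega)=w(\omega):=(\kappa+|\omega|^2)^{-\tau/2}
\qquad\text{on }\R^N\setminus\{0\};
\end{equation}
see \cite[Theorems 6.13, 8.16 and 8.17]{Wendland}. For the surface spline, $\kappa=0$. For
the Mat\'ern kernel, $\kappa=1$ and (\ref{symbol}) holds on all of $\R^N$.

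The first case of the next lemma is a standard scaling argument, as in
\cite[Lemma 6.2.1]{BL}.

\begin{lemma}\label{L_kernel}
Let $t=2^{-j}$. If $j\ge1$, or if $j=0$ and $|\beta|>\tau$, then
$$t^{|\beta|}\|D^\beta(\phi*\psi_j)\|_1\le C_\beta\,t^{\tau}.$$
\end{lemma}
\begin{proof}
For $j\ge1$, (\ref{symbol}) gives $\phi*\psi_j=t^{\tau-N}H_t(\cdot/t)$, where
$\widehat{H_t}=(\kappa t^2+|\cdot|^2)^{-\tau/2}\widehat\psi$. Since $\widehat\psi$ is
supported in an annulus, the family $(H_t)_{0<t\le1}$ is bounded in $\Sch$. The estimate
follows by a change of variable.

Let $j=0$. For the Mat\'ern kernel, $\phi*\psi_0\in\Sch$. For the surface spline,
$D^\beta\phi$ is homogeneous of degree $\theta-|\beta|<-N$ away from the origin (no
logarithm survives, because $D^\beta|x|^\theta=0$ when $\theta\in2\N$). If
$\chi\in C_c^\infty(\R^N)$ equals $1$ near the origin, then
$$D^\beta(\phi*\psi_0)=(\chi\phi)*D^\beta\psi_0+D^\beta\bigl((1-\chi)\phi\bigr)*\psi_0,$$
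and all four factors are integrable.
\end{proof}

\section{Kernel approximation of potentials on \texorpdfstring{$\R^N$}{RN}}
\label{S_potentials}

\subsection{Setup}
We use the hypotheses of \cite[Section 4]{HRW}, with $0\le d\le N$ and $k:=N-d$.

\begin{assumption}\label{A_measure}
The compact set $\Omega$ carries a finite, positive Borel measure $\sigma$ satisfying
$\sigma(\Omega\cap B(x,r))\le C_\sigma r^d$ for all $x\in\R^N$ and $r>0$.
\end{assumption}

\begin{assumption}\label{A_LPR}
An integer $L\ge1$ and constants $K,h_0>0$ are fixed. The set $\Xi\subset\Omega$ has fill
distance $0<h<h_0$, and there are Borel functions $a(\xi,\cdot)$, $\xi\in\Xi$, such that
for each $z\in\Omega$
\begin{itemize}
\item $a(\xi,z)=0$ when $|\xi-z|>Kh$,
\item $\sum_{\xi}|a(\xi,z)|\le2$,
\item $\sum_\xi a(\xi,z)P(\xi)=P(z)$ for every $P\in\PP_{L-1}$.
\end{itemize}
\end{assumption}

Such weights exist for all sufficiently dense $\Xi$ in a Lipschitz domain of an algebraic
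manifold \cite{HRW_LPR}.

\begin{assumption}\label{A_target}
For some integer $m\ge0$, the target is
$f=\int_\Omega\nu(z)\phi(\cdot-z)\diff\sigma(z)+Q$, where $Q\in\PP_{m-1}$,
$\nu\in L_1(\sigma)$, and $\nu\diff\sigma$ annihilates $\PP_{m-1}$.
\end{assumption}

\subsection{The scheme and its transpose}
The approximant and the error of the polynomial reproduction are
$$T_\Xi f:=\sum_{\xi\in\Xi}\Bigl(\int_\Omega a(\xi,z)\nu(z)\diff\sigma(z)\Bigr)
\phi(\cdot-\xi)+Q,\qquad
Ru(z):=u(z)-\sum_{\xi\in\Xi}a(\xi,z)u(\xi).$$
Thus $e:=f-T_\Xi f$ is given by $e(x)=\int_\Omega\nu\,R[\phi(x-\cdot)]\diff\sigma$. Because
$\phi$ is even and of polynomial growth, Fubini's theorem gives
\begin{equation}\label{transpose}
\int_{\R^N}e\,g\diff x=\int_\Omega\nu\,R(\phi*g)\diff\sigma\qquad\text{for all }g\in\Sch.
\end{equation}
We estimate $R$ at an arbitrary length scale $t$, which may be larger or smaller than $h$.

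\begin{lemma}\label{L_R}
Suppose Assumptions \ref{A_measure} and \ref{A_LPR} hold. For $\ell\in\{0,L\}$,
$r\in[1,\infty]$, $t>0$ and $u\in C^\infty(\R^N)$,
$$\|Ru\|_{L_r(\sigma)}\le C\,(h/t)^{\ell}\,(t+h)^{d/r}\,t^{-N/r}
\sum_{\ell\le|\beta|\le\ell+N}t^{|\beta|}\|D^\beta u\|_r .$$
\end{lemma}
\begin{proof}
For $z\in\Omega$ we have
$$|Ru(z)|\le Ch^\ell\max_{|\gamma|=\ell}\ \max_{|y-z|\le Kh}|D^\gamma u(y)|.$$
For $\ell=0$ this is immediate from Assumption \ref{A_LPR}. For $\ell=L$, first subtract
from $u$ its Taylor polynomial of degree $L-1$ at $z$, which $R$ annihilates.

Put $U:=\sum_{\ell\le|\beta|\le\ell+N}t^{|\beta|}|D^\beta u|$. The embedding
$W_r^N\subset L_\infty$ on the unit ball, applied to $(D^\gamma u)(y+t\,\cdot)$, gives
$t^\ell|D^\gamma u(y)|\le Ct^{-N/r}\|U\|_{L_r(B(y,t))}$. Hence
$$|Ru(z)|\le C(h/t)^\ell\,t^{-N/r}\,\|U\|_{L_r(B(z,t+Kh))}.$$
This settles the case $r=\infty$. For $r<\infty$, take $r$th powers, integrate in $z$, and
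use
$$\int_\Omega\int_{B(z,t+Kh)}U(x)^r\diff x\diff\sigma(z)
=\int_{\R^N}U(x)^r\,\sigma\bigl(\Omega\cap B(x,t+Kh)\bigr)\diff x
\le C_\sigma(t+Kh)^d\|U\|_r^r,$$
which holds by Fubini's theorem and Assumption \ref{A_measure}.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{T_main}
Suppose Assumptions \ref{A_measure}--\ref{A_target} hold with $L>\theta+N$. Let
$p,q\in[1,\infty]$ and $\nu\in L_p(\sigma)$. Let $s<\theta+N/p$, or let $s=\theta+N/p$ and
$q=\infty$, and set
$$\alpha:=\theta+d+k/p-s=\theta+N-(s+k/p').$$
If $\alpha<L$, which is automatic for $s\ge-k/p'$, then
\begin{equation}\label{main_estimate}
\|f-T_\Xi f\|_{B^s_{p,q}(\R^N)}\le Ch^{\alpha}\|\nu\|_{L_p(\sigma)}.
\end{equation}
Otherwise, (\ref{main_estimate}) holds with $h^\alpha$ replaced by $h^L(1+|\log h|)^{1/q}$
if $\alpha=L$, and by $h^L$ if $\alpha>L$.
\end{theorem}

\begin{proof}
Assume $\|\nu\|_{L_p(\sigma)}=1$. Fix $j\ge0$ and put $t=2^{-j}$. Take $\ell=L$ if
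$2^jh<h_0$, and $\ell=0$ otherwise. In particular $\ell=L>\tau$ when $j=0$, so Lemma
\ref{L_kernel} applies whenever $|\beta|\ge\ell$.

Let $g\in\Sch$ with $\|g\|_{p'}\le1$, and set $u:=\phi*\psi_j*g$. By Young's inequality and
Lemma \ref{L_kernel}, $t^{|\beta|}\|D^\beta u\|_{p'}\le C_\beta t^\tau$ for
$|\beta|\ge\ell$. Apply (\ref{transpose}) to $\psi_j*g$, then H\"older's inequality, and
then Lemma \ref{L_R} with $r=p'$:
$$\Bigl|\int_{\R^N}(\psi_j*e)\,g\diff x\Bigr|
=\Bigl|\int_\Omega\nu\,Ru\diff\sigma\Bigr|
\le\|Ru\|_{L_{p'}(\sigma)}
\le C(h/t)^\ell(1+h/t)^{d/p'}\,t^{\tau-k/p'}.$$
The supremum of the left side over $g$ is $\|\psi_j*e\|_p$, for every $p\in[1,\infty]$.
Since $\tau-k/p'=\alpha+s$ and $d/p'-\alpha=s-\theta-N/p$, we obtain
\begin{equation}\label{block}
2^{js}\|\psi_j*e\|_p\le Ch^\alpha
\begin{cases}
(2^jh)^{L-\alpha}&\text{if }2^jh<h_0,\\
(2^jh)^{s-\theta-N/p}&\text{if }2^jh\ge h_0.
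\end{cases}
\end{equation}

It remains to take the $\ell_q$ norm in $j$. The second line of (\ref{block}) decreases
geometrically if $s<\theta+N/p$, and is constant in the extremal case, where $q=\infty$. So
it contributes at most $Ch^\alpha$. If $\alpha<L$, the first line increases geometrically
and also contributes at most $Ch^\alpha$, which proves (\ref{main_estimate}). If
$\alpha=L$, it consists of $O(1+|\log h|)$ terms equal to $Ch^L$. If $\alpha>L$, it
decreases geometrically from the value $Ch^L$ at $j=0$, and $h^\alpha\le Ch^L$.
\end{proof}

\begin{remark}\label{R_degree}
In \cite[Theorem 4.2]{HRW}, (\ref{main_estimate}) is stated for
$L>\max\bigl(\theta+N,\,m-1,\,-(s+k/p')\bigr)$. For $s\ge-k/p'$, and so for all $s\ge0$,
Theorem \ref{T_main} contains that statement as printed. For smaller $s$, the last entry of
the maximum should read $\theta+N-(s+k/p')$, which is our condition $\alpha<L$. The proof
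in \cite{HRW} needs this condition too, since it applies Lemma A.4 of that paper at
smoothness $s-\theta-N$ rather than $s$. Appendix \ref{S_degree} shows that the printed
statement can fail both for $\alpha>L$ and for $\alpha=L$.
\end{remark}

\begin{remark}\label{R_space}
The constant in Theorem \ref{T_main} depends on $\Omega$ only through $d$, $C_\sigma$, $K$
and $h_0$. The proof uses neither $L\ge m$ nor the moment condition on $\nu$. These ensure
that $\sum_\xi P(\xi)\int a(\xi,\cdot)\nu\diff\sigma=\int P\nu\diff\sigma=0$ for
$P\in\PP_{m-1}$, so that $T_\Xi f$ lies in the trial space
$$V_{\Xi,m}:=\Bigl\{\phi*\lambda+P\ \Big|\ \lambda=\sum_{\xi\in\Xi}c_\xi\delta_\xi
\text{ annihilates }\PP_{m-1},\ P\in\PP_{m-1}\Bigr\}.$$
\end{remark}

\section{Kernel approximation on embedded manifolds}\label{S_manifolds}
Let $\M\subset\R^N$ be a smooth, compact, embedded submanifold of dimension $d\ge1$,
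possibly with boundary. Let $\Omega\subset\M$ be a compact Lipschitz region and $\sigma$
its surface measure, so that Assumption \ref{A_measure} holds. We suppose throughout that
Assumptions \ref{A_LPR} and \ref{A_target} hold with $L>\max(\theta+N,m-1)$.

Smoothness spaces on $\M$ are defined by a finite atlas and a partition of unity. The
classical trace theorem (\cite[Theorem 6.6.1]{BL} or \cite[Section 2.7.2]{Triebel}, applied
$k$ times in each chart) says that restriction is bounded from $B_{p,q}^{s+k/p}(\R^N)$ to
$B^s_{p,q}(\M)$ for $s>0$. Theorem \ref{T_main} therefore gives the error estimate of
\cite[Theorem 5.2]{HRW}.

\begin{cor}\label{C_manifold}
If $0<s<\theta+d/p$, or if $s=\theta+d/p$ and $q=\infty$, then
$$\|f-T_\Xi f\|_{B^s_{p,q}(\M)}\le Ch^{\theta+d-s}\|\nu\|_{L_p(\sigma)}.$$
\end{cor}

\subsection{A Bernstein inequality}
For $\lambda=\sum_{\xi\in\Xi}c_\xi\delta_\xi$, define
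$$E_s(\lambda):=\Bigl(\int_{\R^N}|\widehat\lambda(\omega)|^2\,w(\omega)\,
(1+|\omega|)^{2s}\diff\omega\Bigr)^{1/2}.$$
The following is a form of \cite[Theorem 3.1]{HR}. We include a direct proof. Like the
usual eigenvalue bounds for collocation matrices \cite[Chapter 12]{Wendland}, it compares
$w$ with the Fourier transform of a localized kernel.

\begin{lemma}\label{L_Bernstein}
If $0\le s<\theta/2$, then $E_s(\lambda)\le Cq_\Xi^{-s}E_0(\lambda)$.
\end{lemma}
\begin{proof}
Choose $\eta\in C_c^\infty(B(0,1/2))$ with $\int\eta=1$. For $0<t<q_\Xi$, the functions
$t^{-N}\eta((\cdot-\xi)/t)$ have disjoint supports, so Plancherel's theorem gives
\begin{equation}\label{disjoint}
\int_{\R^N}|\widehat\lambda(\omega)|^2|\widehat\eta(t\omega)|^2\diff\omega
=C_\eta\,t^{-N}\sum_{\xi}|c_\xi|^2 .
\end{equation}
Let $b>N$ and $\mu(\omega):=\min(q_\Xi,1/|\omega|)$. Since $\widehat\eta(0)=1$ and
$\widehat\eta\in\Sch$, the integral
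$\int_0^{q_\Xi}|\widehat\eta(t\omega)|^2t^{b-1}\diff t$ lies between two positive constant
multiples of $\mu(\omega)^b$. Integrating (\ref{disjoint}) against $t^{b-1}\diff t$ thus
shows that $\int|\widehat\lambda|^2\mu^b$ is comparable to $q_\Xi^{b-N}\sum|c_\xi|^2$.
Taking $b=\tau-2s$ and $b=\tau$, we find
$$\int|\widehat\lambda|^2\mu^{\tau-2s}\le Cq_\Xi^{-2s}\int|\widehat\lambda|^2\mu^{\tau}.$$
Because $q_\Xi\le\diam\Omega$, we have $\mu^\tau\le Cw$. Considering $|\omega|\le1/q_\Xi$
and $|\omega|>1/q_\Xi$ in turn, we also have
$w\,(1+|\omega|)^{2s}\le C(q_\Xi^{-2s}w+\mu^{\tau-2s})$. The lemma follows.
\end{proof}

\subsection{Interpolation error}
Let $m\ge0$ for the Mat\'ern kernel and $m>\theta/2$ for the surface spline. Then $w$ is a
generalized Fourier transform of order $m$, and
\begin{equation}\label{energy}
(2\pi)^N\int\phi\,g\diff x=\int w\,\widehat g\diff\omega,
\qquad
(2\pi)^N\int(\phi*\lambda)\diff\lambda=E_0(\lambda)^2 .
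\end{equation}
The first identity holds for $g\in\Sch$ with $\widehat g(\omega)=O(|\omega|^{2m})$ at the
origin, and the second for real, finitely supported $\lambda$ annihilating $\PP_{m-1}$; see
\cite[Theorems 8.16 and 8.17, Corollary 8.13]{Wendland}.

The second identity shows that $\phi$ is conditionally positive definite of order $m$, so
some $I_\Xi f\in V_{\Xi,m}$ agrees with $f$ on $\Xi$. It is unique up to an element of
$\PP_{m-1}$ which vanishes on $\Xi$, and hence on $\Omega$ by Assumption \ref{A_LPR}. For
$I_\Xi f$ to be well defined on $\M$, every element of $\PP_{m-1}$ vanishing on $\Omega$
must vanish on $\M$. We assume this; it is automatic if $\Omega=\M$ or $m=0$.

\begin{theorem}\label{T_interp}
If $\nu\in L_2(\sigma)$ and $0\le s<\theta/2$, then
$$\|f-I_\Xi f\|_{W_2^{(\theta+d)/2+s}(\M)}
\le C\rho_\Xi^s\,h^{(\theta+d)/2-s}\|\nu\|_{L_2(\sigma)}.$$
\end{theorem}
\begin{proof}
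Put $X:=W_2^{(\theta+d)/2+s}(\M)$ and $\ep:=h^{(\theta+d)/2}\|\nu\|_{L_2(\sigma)}$. By
Theorem \ref{T_main}, Corollary \ref{C_manifold} and Sobolev's embedding, $e=f-T_\Xi f$
satisfies
$$\|e\|_\infty\le C\|e\|_{W_2^{\tau/2}(\R^N)}\le C\ep,\qquad \|e\|_X\le Ch^{-s}\ep .$$
By Remark \ref{R_space}, $v:=I_\Xi f-T_\Xi f=\phi*\lambda+P$ belongs to $V_{\Xi,m}$, and
$v=e$ on $\Xi$. Since $1/w\le(1+|\omega|)^\tau$, (\ref{energy}) and the Cauchy--Schwarz
inequality give
$$E_0(\lambda)^2=(2\pi)^N\int v\diff\lambda=(2\pi)^N\int e\diff\lambda
\le\int|\widehat e|\,|\widehat\lambda|\diff\omega\le C\ep\,E_0(\lambda).$$
So $E_0(\lambda)\le C\ep$. We split $v$ into $v_0:=\psi_0*v$ and $v_1:=v-v_0$.

\emph{High frequencies.} The function
$\widehat{v_1}=(1-\widehat{\psi_0})\,w\,\widehat\lambda$ vanishes on the unit ball, so
$$\|v_1\|_{W_2^{\tau/2+s}(\R^N)}\le CE_s(\lambda)\le Cq_\Xi^{-s}\ep$$
by Lemma \ref{L_Bernstein}. The trace theorem gives $\|v_1\|_X\le Cq_\Xi^{-s}\ep$, and the
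case $s=0$ of the display gives $\|v_1\|_\infty\le C\ep$.

\emph{Low frequencies.} Let $|\beta|\ge m$, so that $D^\beta P=0$ and
$w\,|\omega|^{2|\beta|}$ is locally integrable. Applying (\ref{energy}) to
$g=(D^\beta\psi_0*\lambda)(x-\cdot)$, we get for every $x$
$$|D^\beta v_0(x)|\le\int w\,|\omega|^{|\beta|}\,|\widehat{\psi_0}|\,
|\widehat\lambda|\diff\omega\le C_\beta E_0(\lambda)\le C_\beta\ep .$$
Let $P_0\in\PP_{m-1}$ be the Taylor polynomial of $v_0$ at the origin. Then $v_0-P_0$ and
each of its derivatives are $O(\ep)$ on a fixed ball containing $\M$. On $\Xi$ we have
$P_0=e-v_1-(v_0-P_0)$, so $|P_0|\le C\ep$ there, and hence on $\Omega$ by Assumption
\ref{A_LPR}. The maximum modulus on $\Omega$ is a norm on the finite dimensional space
$\PP_{m-1}|_\M$. Thus $\|P_0\|_X\le C\ep$, and so $\|v_0\|_X\le C\ep$.

Since $f-I_\Xi f=e-v_0-v_1$, we have shown that
$\|f-I_\Xi f\|_X\le C(1+\rho_\Xi^s)h^{-s}\ep$. It remains to bound $\rho_\Xi$ from below.
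Fix an arc in $\Omega$ of diameter $\delta>0$. If $\rho_\Xi<1/2$, the closed balls of
radius $h$ about the points of $\Xi$ are disjoint and cover $\Omega$. One of them then
contains the arc, so $\rho_\Xi\ge\delta/(2\diam\Omega)$.
\end{proof}

\appendix
\section{The degree of the polynomial reproduction}\label{S_degree}
This appendix justifies Remark \ref{R_degree} and is not used in the proofs above. Take
$N=d=1$, $\Omega=[0,1]$ with Lebesgue measure, $m=0$, and the Mat\'ern kernel with
$\theta=1/2$. Let $\Xi=\{0,1/n,\dots,1\}$, so that $h=1/(2n)$, and let the $a(\xi,\cdot)$
be the piecewise linear hat functions, so that $L=K=2$. The condition printed in
\cite[Theorem 4.2]{HRW} holds for all $s>-2$, and $\alpha=3/2-s$. For smooth $u$,
\begin{equation}\label{hat}
Ru(z)=\tfrac12u''(z)\bigl(z-\tfrac in\bigr)\bigl(z-\tfrac{i+1}n\bigr)+O(n^{-3})
\qquad\text{on }\bigl[\tfrac in,\tfrac{i+1}n\bigr],
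\end{equation}
with no remainder if $u$ is quadratic.

\begin{example}[$\alpha>L$]
Let $\nu=1$, and let $u\in\Sch$ equal $z^2$ on $[0,1]$. Define $g\in\Sch$ by
$\widehat g=\widehat u/w$, so that $\phi*g=u$. Then (\ref{transpose}) and (\ref{hat}) give
$\int e\,g=-1/(6n^2)$. Every Besov space embeds continuously in $\Sch'$, so
$\|e\|_{B^s_{p,q}(\R)}\ge ch^2$ for some $c>0$. This rules out (\ref{main_estimate}) for
$-2<s<-1/2$ and all $p,q$. It also shows that the rate $h^L$ in Theorem \ref{T_main} is
sharp.
\end{example}

\begin{example}[$\alpha=L$]
Let $s=-1/2$, $p=2$ and $q=1$, and extend $\nu\in L_2(0,1)$ by zero. By (\ref{hat}),
$n^2Ru\to-u''/12$ weakly in $L_2(0,1)$, so $n^2e\to-\phi*\nu''/12$ in $\Sch'$ by
(\ref{transpose}). If (\ref{main_estimate}) held, Fatou's lemma would give
$\phi*\nu''\in B^{-1/2}_{2,1}(\R)$. By (\ref{symbol}) and Plancherel's theorem, this
implies $\sum_{j\ge1}\|\psi_j*\nu\|_2<\infty$. That fails for
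$\nu(z)=\chi(z)\sum_{j\ge1}j^{-1}\cos(2^jz)$ with $0\ne\chi\in C_c^\infty(0,1)$, where
$\|\psi_j*\nu\|_2$ is comparable to $1/j$ for large $j$. So the logarithm in Theorem
\ref{T_main} cannot be omitted in general.
\end{example}

\end{document}
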